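\documentclass[oneside]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\title[Large cardinals and list colourings: a short proof]{A short proof of the list colouring characterizations of compact cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03E55; Secondary 03C75, 05C15, 05C63}
\keywords{List Colouring, Compactness, Infinitary Logic, Weakly Compact Cardinal, Strongly Compact Cardinal}

\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fM}{\mathfrak M}
\newcommand{\ZFC}{\mathrm{ZFC}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cof}{cof}

\newtheorem{fact}{Fact}
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{observation}[fact]{Observation}
\newtheorem{proposition}[fact]{Proposition}
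\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[fact]{Definition}
\newtheorem{question}[fact]{Question}

\begin{document}

\begin{abstract}
Feller and Holy characterized a hierarchy of compact cardinals, which includes the weakly compact, strongly compact and $\delta$-strongly compact cardinals, by compactness for list colouring. We give a short proof of their theorem that translates directly between colourings and models. A single subdivided star takes the place of their transfinite recursion of graphs, and their filter extension properties are not needed. The proof also shows that it suffices to consider bipartite graphs.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cG=\langle G,E\rangle$ be a graph, and let $L$ assign a set $L(g)$ of colours, called a \emph{list}, to each vertex $g$. An \emph{$L$-colouring} of $\cG$ picks a colour from the list of each vertex, so that adjacent vertices receive different colours. By a classical theorem of De Bruijn and Erd\H{o}s~\cite{bruijnerdos}, colourability with a fixed finite set of colours is determined by the finite subgraphs. Feller and Holy~\cite{fh} recently showed that the analogous statements for infinite lists characterize large cardinals. We work in $\ZFC$, and begin by recalling their terminology.

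Formulas of $\cL_{\delta,\omega}$ have finitely many free variables, and are built from atomic formulas by negation, existential quantification, and disjunctions of size less than~$\delta$. We treat conjunction and universal quantification as abbreviations. A theory is \emph{${<}\kappa$-satisfiable} if any fewer than $\kappa$ of its sentences have a common model.

\begin{definition}\label{def:compact}
Suppose that $\omega<\delta\le\kappa\le\lambda$ are cardinals and $\delta$ is regular. The cardinal $\kappa$ is \emph{$(\delta,\lambda)$-compact} if, in languages with at most $\lambda$ symbols, all ${<}\kappa$-satisfiable $\cL_{\delta,\omega}$-theories have models. It is
\begin{itemize}
  \item \emph{$\delta$-strongly compact} if it is $(\delta,\lambda)$-compact for all $\lambda\ge\kappa$,
  \item \emph{weakly compact} if it is regular and $(\kappa,\kappa)$-compact, and
  \item \emph{strongly compact} if it is regular and $\kappa$-strongly compact.
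\end{itemize}
\end{definition}

\begin{definition}
For infinite cardinals $\delta$ and $\kappa$, \emph{$\kappa$-compactness for $\delta$-list-colouring} asserts that a graph with lists $L(g)\subseteq\delta$ has an $L$-colouring as soon as all of its subgraphs with fewer than $\kappa$ vertices have one. Allowing only lists $L(g)\subseteq\delta$ of size less than $\delta$ gives \emph{$\kappa$-compactness for ${<}\delta$-list-colouring}.
\end{definition}

Our aim is a short proof of the main result of \cite{fh}:

\begin{theorem}[Feller, Holy]\label{th:main}
Let $\omega\le\delta\le\kappa\le\lambda$ be cardinals, where $\delta$ is regular.
\begin{enumerate}
  \item For $\delta<\kappa$ and $\lambda^\delta=\lambda$, the $(\delta^+,\lambda)$-compactness of $\kappa$ is equivalent to $\kappa$-compactness for $\delta$-list-colouring for graphs with at most $\lambda$ vertices.
  \item For $\delta>\omega$ and $\lambda^{<\delta}=\lambda$, the $(\delta,\lambda)$-compactness of $\kappa$ is equivalent to $\kappa$-compactness for ${<}\delta$-list-colouring for graphs with at most $\lambda$ vertices.
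\end{enumerate}
Moreover, for uncountable $\kappa$:
\begin{enumerate}
  \item[(a)] The $\delta^+$-strong compactness of $\kappa$ is equivalent to $\kappa$-compactness for $\delta$-list-colouring.
  \item[(b)] The $\delta$-strong compactness of $\kappa$ is equivalent to $\kappa$-compactness for ${<}\delta$-list-colouring.
  \item[(c)] The weak compactness of $\kappa$ is equivalent to the conjunction of $\kappa^{<\kappa}=\kappa$ and $\kappa$-compactness for ${<}\kappa$-list-colouring for graphs with at most $\kappa$ vertices.
  \item[(d)] The strong compactness of $\kappa$ is equivalent to $\kappa$-compactness for ${<}\kappa$-list-colouring.
\end{enumerate}
\end{theorem}

The substance of the theorem lies in getting from colourings to compact cardinals. In \cite{fh}, this takes three steps. First, three families of graphs are constructed, the second by transfinite recursion, in order to simulate infinite intersections. Next, these graphs are used to extend filters. Finally, models are obtained from the filters by a restricted ultraproduct construction, which includes a L\"owenheim--Skolem argument.

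The point of our proof is that it is enough to be able to \emph{forbid one partial truth assignment}, and that a subdivided star does this, whatever the size of the assignment: the colour of its centre names a place at which the assignment has to fail. We forbid the sentences of a given theory to be false, and we forbid all small partial truth assignments that occur in no structure with Skolem functions. Any colouring then describes a model of the theory.

\medskip

Both ingredients have well-known relatives. Coding satisfiability by list colourings of bipartite graphs is standard in complexity theory (see for example Jansen and Scheffler~\cite{js}), and vertices of degree two with two-element lists were used to exclude pairs of colours by Fellows et al.~\cite{fellows}. Our graph is an infinite version of such reductions. Building a model from a truth assignment and witnessing terms is the method of Skolem, Herbrand and Henkin (see~\cite{henkin}). It is also known that strong compactness reduces to its propositional case (see \cite[Section 3.1]{honzik}), and Usuba~\cite{usuba} has a related characterization of $\delta^+$-strong compactness by open covers of powers of the discrete space $\delta$. We do not rely on any of these results. Apart from basic cardinal arithmetic, we only quote the compactness theorem for first-order logic.

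\medskip

We treat (1) and (2) together, letting $\theta=\delta^+$ for (1) and $\theta=\delta$ for (2). In either case, $\theta$ is regular, $\lambda^{<\theta}=\lambda$, and we have to show that $\kappa$ is $(\theta,\lambda)$-compact if and only if the following holds:
\begin{equation}\tag{LC}\label{LC}
\parbox{0.84\textwidth}{If $\cG=\langle G,E\rangle$ is a graph with $|G|\le\lambda$, $L\colon G\to[\delta]^{<\theta}$, and all subgraphs of $\cG$ of size less than $\kappa$ have $L$-colourings, then so does $\cG$.}
\end{equation}
The easy forward implication is in Section~\ref{section:forward}. Section~\ref{section:graph} contains the graph construction, which we apply in Section~\ref{section:models} to obtain the reverse implication. In Section~\ref{section:instances}, we deduce (a)--(d).

\section{Colourings from Compact Cardinals}\label{section:forward}

\begin{proposition}\label{prop:forward}
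In either case of Theorem~\ref{th:main}, if $\kappa$ is $(\theta,\lambda)$-compact, then \eqref{LC} holds.
\end{proposition}

\begin{proof}
Let $\cG$ and $L$ satisfy the hypotheses of \eqref{LC}. Using constant symbols $c_g$ for $g\in G$ and $d_i$ for $i<\delta$, of which there are at most $\lambda$, consider the $\cL_{\theta,\omega}$-theory
\[
\Big\{\bigvee_{i\in L(g)}c_g=d_i\ \Big|\ g\in G\Big\}\ \cup\ \{c_g\ne c_h\mid E(g,h)\}.
\]
Fewer than $\kappa$ of these sentences mention fewer than $\kappa$ vertices, and an $L$-colouring of the subgraph induced on those vertices provides a model for them, with domain~$\delta$ and with $d_i$ interpreted as $i$. So the whole theory has a model. Assigning to each~$g$ some $i\in L(g)$ for which $c_g=d_i$ holds in this model yields an $L$-colouring of $\cG$.
\end{proof}

\section{A Graph Construction}\label{section:graph}

\begin{definition}
A \emph{pattern} on a set $X$ is a partial function from $X$ to $\{0,1\}$. A function $v\colon X\to\{0,1\}$ \emph{avoids} a set $P$ of patterns if it extends no $p\in P$. If there is such a $v$, we call $P$ \emph{avoidable}.
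\end{definition}

\begin{lemma}\label{lem:star}
Let $\delta\le\kappa\le\lambda$ be any infinite cardinals, let $\theta\in\{\delta,\delta^+\}$, and assume \eqref{LC}. Let $P$ be a set of patterns on $X$, each of size less than $\theta$, with $|X|,|P|\le\lambda$. If all subsets of $P$ of size less than $\kappa$ are avoidable, then so is $P$.
\end{lemma}

\begin{proof}
For each $p\in P$, fix an injection $e_p\colon\dom p\to\delta\setminus\{0,1\}$. To form the graph~$\cG_P$, start with $X$ as a set of isolated vertices. For each $p\in P$, add a new vertex $p$, and join it to every $x\in\dom p$ by a path of length two, with a new middle vertex $(p,x)$. The lists are
\[
L(p)=\ran e_p,\qquad L(p,x)=\{e_p(x),p(x)\},\qquad L(x)=\{0,1\};
\]
see Figure~\ref{fig:star}. There are at most $\lambda$ vertices, and all lists belong to $[\delta]^{<\theta}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vertex/.style={circle, fill, inner sep=2pt}]
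  \node[vertex,label=above:$p$] (p) at (1.5,2.2) {};
  \node[vertex,label=left:{$(p,x)$}] (m0) at (0,1.1) {};
  \node[vertex,label=left:$x$] (x0) at (0,0) {};
  \node[vertex] (m1) at (1,1.1) {};
  \node[vertex] (x1) at (1,0) {};
  \node[vertex] (m2) at (3,1.1) {};
  \node[vertex] (x2) at (3,0) {};
  \node at (2,1.1) {$\cdots$};
  \node at (2,0) {$\cdots$};
  \draw (p) -- (m0) -- (x0);
  \draw (p) -- (m1) -- (x1);
  \draw (p) -- (m2) -- (x2);
  \node[anchor=west] at (4.2,2.2) {$L(p)=\ran e_p$};
  \node[anchor=west] at (4.2,1.1) {$L(p,x)=\{e_p(x),p(x)\}$};
  \node[anchor=west] at (4.2,0) {$L(x)=\{0,1\}$};
\end{tikzpicture}
\caption{The subdivided star that forbids the pattern $p$.}
\label{fig:star}
\end{figure}

We claim that \emph{$v\colon X\to\{0,1\}$ extends to an $L$-colouring of $\cG_P$ if and only if $v$ avoids $P$}. In an $L$-colouring that extends $v$, each $p\in P$ has colour $e_p(x)$ for some $x\in\dom p$. This forces $(p,x)$ to have colour $p(x)$, and hence $v(x)\ne p(x)$. Conversely, if $v$ avoids $P$, then for each $p\in P$ pick $x\in\dom p$ with $v(x)\ne p(x)$. Give $p$ the colour $e_p(x)$, give $(p,x)$ the colour $p(x)$, and give $(p,y)$ the colour $e_p(y)$ for all other $y\in\dom p$. As $e_p$ is injective and omits the values $0$ and $1$, this extends $v$ to an $L$-colouring.

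Each vertex outside of $X$ was added for just one pattern, so a subgraph of $\cG_P$ of size less than $\kappa$ is contained in $\cG_Q$ for some $Q\subseteq P$ of size less than $\kappa$. By the claim, applied to $Q$, it has an $L$-colouring. Thus $\cG_P$ has an $L$-colouring by \eqref{LC}, and its restriction to $X$ avoids $P$.
\end{proof}

\section{Retrieving Models}\label{section:models}

The next proposition completes the proof of Theorem~\ref{th:main}, (1) and (2).

\begin{proposition}\label{prop:reverse}
In either case of Theorem~\ref{th:main}, if \eqref{LC} holds, then $\kappa$ is $(\theta,\lambda)$-compact.
\end{proposition}

\begin{proof}
Let $T$ be a ${<}\kappa$-satisfiable $\cL_{\theta,\omega}$-theory in a language $\tau$ of size at most $\lambda$. By a \emph{$\tau$-formula}, we mean an $\cL_{\theta,\omega}$-formula in this language. Since $\theta$ is regular, each $\tau$-formula has length less than $\theta$, so there are at most $\lambda^{<\theta}=\lambda$ of them. Extend $\tau$ to $\tau^*$ by adding an $n$-ary function symbol $f_\psi$ for each $\tau$-formula $\psi(\vec x)=\exists y\,\varphi(y,\vec x)$ with $n$ free variables. For $n=0$ this is a constant symbol, so there are closed $\tau^*$-terms. A \emph{Skolem structure} is a $\tau^*$-structure that satisfies
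\[
\forall\vec x\ \big[\psi(\vec x)\to\varphi(f_\psi(\vec x),\vec x)\big]
\]
for all such $\psi$. Every $\tau$-structure expands to a Skolem structure, by choosing witnesses.

Let $X$ be the set of sentences $\varphi(\vec t\,)$, where $\varphi(\vec x)$ is a $\tau$-formula and $\vec t$ is a finite tuple of closed $\tau^*$-terms. Then $T\subseteq X$ and $|X|\le\lambda$. For a $\tau^*$-structure $\fA$, let $v_\fA\colon X\to\{0,1\}$ send each sentence to its truth value in $\fA$. Let $P$ consist of
\begin{itemize}
  \item the patterns $\{(\sigma,0)\}$ for $\sigma\in T$, and
  \item all patterns on $X$ of size less than $\theta$ that are not extended by $v_\fA$ for any Skolem structure $\fA$.
\end{itemize}
Then $|P|\le\lambda^{<\theta}=\lambda$. If $Q\subseteq P$ has size less than $\kappa$, some Skolem structure $\fA$ satisfies all $\sigma\in T$ with $\{(\sigma,0)\}\in Q$, and $v_\fA$ avoids $Q$. By Lemma~\ref{lem:star}, there is thus $v\colon X\to\{0,1\}$ avoiding $P$. Since no restriction of $v$ lies in $P$, we have $v(\sigma)=1$ for all $\sigma\in T$, and
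\begin{equation}\tag{$*$}\label{local}
\text{on each $Y\in[X]^{<\theta}$, $v$ agrees with $v_\fA$ for some Skolem structure $\fA$.}
\end{equation}

In particular, the first-order theory
\[
\{\sigma\mid\sigma\in X\text{ is atomic},\ v(\sigma)=1\}\ \cup\ \{\lnot\sigma\mid\sigma\in X\text{ is atomic},\ v(\sigma)=0\}
\]
is finitely satisfiable, and so it holds in some $\tau^*$-structure. Being quantifier-free, it also holds in the substructure $\fM$ that consists of the values of the closed $\tau^*$-terms. We show that $v_\fM=v$, which yields $\fM\models T$ and finishes the proof. The argument is by induction on $\tau$-formulas $\psi(\vec x)$, for all sentences $\sigma=\psi(\vec t\,)$ at once.
\begin{itemize}
  \item If $\psi$ is atomic, then $v_\fM(\sigma)=v(\sigma)$ by the choice of $\fM$.
  \item If $\psi$ is a negation or a disjunction, let $Y$ consist of $\sigma$ and its immediate subformulas, and take $\fA$ as in \eqref{local}. Inductively, $\fM$ and $\fA$ agree on these subformulas, and therefore $v_\fM(\sigma)=v_\fA(\sigma)=v(\sigma)$.
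  \item Let $\psi=\exists y\,\varphi(y,\vec x)$. We apply \eqref{local} to the sets $\{\sigma,\varphi(s,\vec t\,)\}$ for closed terms~$s$. This shows that $v(\varphi(s,\vec t\,))\le v(\sigma)$ for all $s$, with equality for $s=f_\psi(\vec t\,)$. So $v(\sigma)=1$ if and only if $v(\varphi(s,\vec t\,))=1$ for some $s$. Inductively, the latter says that $\fM\models\varphi(s,\vec t\,)$ for some $s$. As every element of $\fM$ is the value of a closed term, this is equivalent to $\fM\models\sigma$.\qedhere
\end{itemize}
\end{proof}

Note that we applied \eqref{LC} only to the graph $\cG_P$, which is bipartite, with the vertices $(p,x)$ forming one side. Compactness for list colouring may therefore be restricted to bipartite graphs in Theorem~\ref{th:main}. Note also that we used the regularity of $\theta$ only, so (1) holds for singular $\delta$ as well.

\section{Weakly and Strongly Compact Cardinals}\label{section:instances}

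Two small observations are needed for (c) and (d). The first is standard; compare \cite[Proposition 4.4]{kanamori} and \cite[Section 6]{fh}.

\begin{observation}\label{obs:arithmetic}
If $\kappa$ is weakly compact, then $\kappa^{<\kappa}=\kappa$.
\end{observation}

\begin{proof}
As $\kappa$ is regular, it suffices to show that $2^\mu<\kappa$ for all cardinals $\mu<\kappa$. Take a unary predicate $R$ and constant symbols $c_\alpha$ for $\alpha<\mu$. For each $A\subseteq\mu$, a disjunction of size $\mu$ expresses that $\{\alpha<\mu\mid R(c_\alpha)\}\ne A$. The set of these $2^\mu$ sentences has no model, while each of its proper subsets has one. If $2^\mu\ge\kappa$, this contradicts the $(\kappa,\kappa)$-compactness of $\kappa$.
\end{proof}

\begin{observation}\label{obs:singular}
If $\kappa$ is singular, then $\kappa$-compactness for ${<}\kappa$-list-colouring fails.
\end{observation}

\begin{proof}
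Let $\langle\kappa_j\mid j<\cof\kappa\rangle$ be a cofinal sequence of ordinals below $\kappa$. For distinct $\alpha,\beta<\kappa^+$, and for $i<\kappa$ and $j<\cof\kappa$, consider the propositional clauses
\[
\bigvee_{k<\cof\kappa}y_{\alpha,k},\qquad
\lnot y_{\alpha,j}\lor\bigvee_{k<\kappa_j}x_{\alpha,k},\qquad
\lnot x_{\alpha,i}\lor\lnot x_{\beta,i}.
\]
Each clause says that a truth assignment does not extend a certain pattern of size less than $\kappa$. No assignment satisfies all of them, for sending each $\alpha$ to some $i$ with $x_{\alpha,i}$ true would inject $\kappa^+$ into $\kappa$. However, in fewer than $\kappa$ clauses, the first indices of the variables form a set $A\subseteq\kappa^+$ of size less than $\kappa$. Given an injection $h\colon A\to\kappa$, we satisfy these clauses by letting, for $\alpha\in A$, $x_{\alpha,i}$ be true just in case $h(\alpha)=i$, and $y_{\alpha,j}$ be true just in case $h(\alpha)<\kappa_j$. By Lemma~\ref{lem:star}, \eqref{LC} fails for $\delta=\theta=\kappa$ and $\lambda=\kappa^+$.
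\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, (a)--(d)]
Both sides of the equivalences (1) and (2) persist when $\lambda\ge\kappa$ is decreased, and the cardinals $\lambda=\mu^\delta$, which are arbitrarily large, satisfy $\lambda^\delta=\lambda^{<\delta}=\lambda$. This yields (a) and (b).\footnote{Definition~\ref{def:compact} presupposes $\delta<\kappa$ in (a), and $\delta>\omega$ in (b). If it is extended verbatim to the two boundary cases, they are covered as well, since the proofs of Propositions~\ref{prop:forward} and~\ref{prop:reverse} use neither $\theta\le\kappa$ nor $\theta>\omega$.}
By Observation~\ref{obs:arithmetic}, either side of (c) implies $\kappa^{<\kappa}=\kappa$, and hence that $\kappa$ is regular, by K\"onig's theorem. So (c) follows from (2) with $\delta=\kappa=\lambda$. By Observation~\ref{obs:singular}, either side of (d) implies that $\kappa$ is regular, so (d) follows from (b) with $\delta=\kappa$.
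\end{proof}

\section*{Open Questions}

Our graphs have chromatic number at most two, so the argument depends entirely on the lists. It does not help with the reversals for ordinary graph colouring whose difficulty is pointed out in \cite{fh}. For instance, we do not know the answer to the following.

\begin{question}
Let $\kappa$ be uncountable, and suppose that every graph of uncountable chromatic number has a subgraph of size less than $\kappa$ of uncountable chromatic number. Must $\kappa$ be $\omega_1$-strongly compact?
\end{question}

\end{document}
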